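\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\tU}{\tilde U}
\newcommand{\tv}{\tilde v}
\newcommand{\tu}{\tilde u}
\newcommand{\tr}{\tilde\rho}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
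\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fd}{\mathfrak d}
\newcommand{\rc}{\mathsf c}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\negl}{\mathrm{negl}}

\title[Viscous shocks for the 3D outflow problem]{Stability of viscous shocks for the 3D outflow problem without periodicity, and a sharp criterion at large amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study planar viscous shocks moving away from the boundary in the outflow problem for the barotropic Navier--Stokes equations on $\R_+\times\Sigma$, where $\Sigma$ is a flat torus, a cylinder, or the whole plane. We prove that a shock of any amplitude, placed far from the boundary, is asymptotically stable under small $H^2$ perturbations, provided that its linearization on the whole line has no eigenvalue with nonnegative real part at nonzero transverse frequencies. This condition is also necessary for the stability estimate. It holds for weak shocks on every $\Sigma$, and for every shock on a narrow torus. In the half-space $\R^3_+$, the solution converges to a fixed translate of the shock, which does not depend on the perturbation. The proof joins an energy for the fluxes near the shock to the relative entropy behind it. Repeated reflections of long waves between the shock and the boundary are controlled through a functional equation for the Laplace transform of the front.
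\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the following problem for the density and velocity $U=(\rho,\bu)$ of a viscous barotropic gas:
\begin{equation}\label{NS}
\begin{cases}
\pa_t\rho+\dv(\rho\bu)=0,\qquad t>0,\quad x=(x_1,x')\in\Omega:=\R_+\times\Sigma,\\
\pa_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla p(\rho)=\A\bu:=\mu\Delta\bu+(\mu+\lambda)\nabla\dv\bu,\\
U|_{t=0}=U_0,\qquad \bu|_{x_1=0}=\bu_-,\qquad U\to U_+\ \text{ as }x_1\to\infty .
\end{cases}
\end{equation}
The pressure is a positive multiple of $\rho^\gamma$ with $\gamma>1$. We assume $\mu>0$ and $2\mu+3\lambda\ge0$, and write $\nu=2\mu+\lambda$. The cross-section is $\Sigma=\R^2/\Gamma$ for a discrete subgroup $\Gamma$ of rank $2$, $1$ or $0$. In the last case $\Omega=\R^3_+$.

Let $U_\pm=(\rho_\pm,\bu_\pm)$, with $\bu_\pm=u_\pm e_1$, be the end states of a Lax $2$-shock with speed $\sigma$. Writing $[f]=f_+-f_-$, this means
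\[
\sigma[\rho]=[\rho u],\qquad \sigma[\rho u]=[\rho u^2+p],\qquad \rho_->\rho_+,\qquad u_->u_+ .
\]
The viscous shock $\tU=(\tr,\tu e_1)(x_1-\sigma t)$ solves
\[
(\tr(\tu-\sigma))'=0,\qquad \tr(\tu-\sigma)\tu'+p(\tr)'=\nu\tu'',\qquad \tU(\pm\infty)=U_\pm .
\]
We assume throughout that the gas flows out and that the shock moves into the domain:
\begin{equation}\label{out}
u_-<0<\sigma .
\end{equation}
By Galilean invariance, every ratio $\rho_-/\rho_+>1$ is compatible with \eqref{out}.

\subsection{Literature Review}
The energy method for viscous shocks of systems goes back to Matsumura--Nishihara \cite{MN} and Goodman \cite{G}. On the line, Vasseur--Yao \cite{VY} and He--Huang \cite{HH} used an effective velocity to treat arbitrary amplitudes under a zero-mass condition. The $a$-contraction method \cite{KV} removes that condition for weak shocks. Mei--Yuan \cite{MY} recently obtained orbital stability on the line at any amplitude for density-dependent viscosities.

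In several dimensions, Wang--Wang \cite{WW} proved stability of weak shocks on $\R\times\mathbb T^2$. Weak shocks in $\R^3$ were treated by Huang--Xu \cite{HX} for the full system with $H^3\cap\dot H^{-1}$ data, and by Li--Li--Li--Yang \cite{LLLY} for the barotropic system with $H^2$ data. For strong shocks in the whole space, an Evans function condition implies stability under $L^1\cap H^s$ perturbations \cite{Z,N}. See \cite{HLZ} for a numerical study of that condition.

The expected asymptotic states on the half-line were classified in \cite{Mat}. For the outflow problem, stability of weak shocks was proved in one dimension by Kang--Oh--Wang \cite{KOW}. Chang--Liu--Xu \cite{CLX} treated weak shocks in three dimensions at an impermeable wall with the Navier condition. The closest work is that of Kang--Kim--Lee \cite{KKL}. They proved that a weak shock far from the boundary is stable for \eqref{NS} on $\R_+\times\mathbb T^2$, up to a shift $X(t)=o(t)$. Here we remove the periodicity, replace the weakness of the shock by a necessary and sufficient condition, and give conditions under which the shift converges.

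\subsection{Main result}
Let $\cL$ be the linearized operator about $\tU$ on $\R\times\Sigma$, in the frame of the shock; see \eqref{L}. Let $\cL_k$ be the ordinary differential operator on $\R$ obtained by replacing $\nabla':=\nabla_{x'}$ by $ik$. The admissible frequencies form the set $\Sigma^*=\{k\in\R^2:k\cdot\Gamma\subset2\pi\mathbb Z\}$. Our condition is
\begin{equation}\tag{S}\label{S}
\text{for }k\in\Sigma^*\setminus\{0\}\text{ and }\re z\ge0,\text{ the equation }\cL_kV=zV\text{ has no solution }0\ne V\in H^2(\R).
\end{equation}
It does not involve the boundary. It asks nothing at $k=0$, and no uniformity as $k\to0$.

To match the boundary value, fix a smooth $\zeta:\R_+\to[0,1]$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Put
\[
U^s(x_1):=U_-+\zeta(x_1)\big(\tU(x_1-s)-U_-\big).
\]

\begin{theorem}\label{T1}
Let $\tU$ be a viscous $2$-shock of any amplitude satisfying \eqref{out} and \eqref{S}. There are positive constants $\varepsilon_0,\beta_0,C,c$ with the following property. Suppose that
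\begin{equation}\label{data}
\beta\ge\beta_0,\qquad \|U_0-U^\beta\|_{H^2(\Omega)}\le\varepsilon_0,\qquad \bu_0|_{x_1=0}=\bu_- .
\end{equation}
Then \eqref{NS} has a unique global solution in the class of Section \ref{s:local}, and
\begin{equation}\label{stab}
\int_0^\infty\|\nabla'U\|_{L^2(\Omega)}^2\,dt\le C\big(\|U_0-U^\beta\|_{H^2(\Omega)}+e^{-c\beta}\big)^2 .
\end{equation}
There is a front $s(t,x')$, with $s(0,\cdot)=\beta$, such that
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{x\in\Omega}\Big(|U(t,x)-\tU(x_1-s(t,x'))|+|\pa_ts-\sigma|+|\nabla's|\Big)=0 .
\end{equation}
Moreover:
\begin{enumerate}
\item If $\Sigma=\R^2$, there is a constant $x_\beta=O(e^{-c\beta})$, independent of $U_0$, such that
\[
\lim_{t\to\infty}\ \sup_{x\in\R^3_+}|U(t,x)-\tU(x_1-\sigma t-\beta-x_\beta)|=0 .
\]
\item If $\Sigma$ is compact, then $s$ depends only on $t$. If in addition $\beta\|U_0-U^\beta\|_{H^2}+\|x_1(U_0-U^\beta)\|_{L^2}\le\varepsilon_0$, then $s(t)-\sigma t$ has a finite limit.
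\end{enumerate}
\end{theorem}

The full $H^2$ estimate is Proposition \ref{P1}. The next theorem gives two cases in which Theorem \ref{T1} is unconditional.

\begin{theorem}\label{T2}
Condition \eqref{S} holds in each of the following cases.
\begin{enumerate}
\item $\Sigma$ is arbitrary and $\rho_-/\rho_+\le1+\delta_0$, where $\delta_0>0$ depends only on $\gamma$ and $\lambda/\mu$.
\item The shock is arbitrary and $\Sigma=\R^2/d\mathbb Z^2$ with $d\le d_0$, where $d_0>0$ depends on the shock and the viscosities.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Assume \eqref{out}. Suppose that, for some positive $\varepsilon_0,\beta_0,C,c$, all data satisfying \eqref{data} give global solutions satisfying \eqref{stab}. Then \eqref{S} holds.
\end{theorem}

\begin{remark}
The restriction $u_++\sqrt{p'(\rho_+)}\ge0$ of \cite{KKL} is not needed. The case $\Sigma=\R\times\mathbb T$ contains the two-dimensional half-plane problem. Spectral stability of weak shocks was obtained in \cite{LLLY}, following \cite{HX}. We include a short proof of Theorem \ref{T2}(1) to keep the paper self-contained.
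\end{remark}

\begin{remark}
Our constants depend on the shock and on $\Sigma$, whereas the threshold in \cite{KKL} is stated uniformly for weak shocks. We also do not decide which strong shocks satisfy \eqref{S} when $\Sigma$ is wide or unbounded. Theorems \ref{T1} and \ref{T3} reduce the nonlinear outflow problem to this question about an ordinary differential operator.
\end{remark}

\subsection{Idea of proof}
Energy estimates bound the whole perturbation by its space-time $L^2$ norm near the shock. We bound that norm in three steps.

First, \eqref{S} controls the transverse frequencies that stay away from zero.

Second, if $\Sigma$ is not compact, long acoustic and vorticity waves reach the boundary and return to the shock before viscosity damps them. We have no smallness for a single round trip. However, the shock recedes from the boundary, so each round trip lowers the frequency. The Laplace transform of the front therefore satisfies a functional equation, whose iterates reach normal incidence after boundedly many steps. There the round trip is a strict contraction. This controls the transverse gradient of the front. Such reflections are classical in the inviscid piston problem \cite{Fre,CVH}. Functional equations with shifted arguments appear in \cite{Fra}, and the vortical-acoustic cycle is studied in \cite{Fog}.

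Third, the remaining problem is one-dimensional. The fluxes of the perturbation solve the same linear system as its antiderivatives, so the energy of \cite{VY,HH} applies to them without a mass condition. We join this energy to the relative entropy behind the shock, and the overlap contributes a term of good sign.

For noncompact $\Sigma$, the boundary error of the profile is not square integrable. We therefore perturb an exact planar solution, whose decay follows from a weighted version of the third step.

\section{Reformulation of the problem}

Choose the units of mass and time so that $\rho_-=1$ and $p(\rho)=\rho^\gamma/\gamma$. Set
\[
m=-u_-,\qquad M=\sigma+m,\qquad \tv=1/\tr,\qquad a=\tr^2p'(\tr),\qquad w=\tu-\sigma=-M\tv .
\]
The profile satisfies $\nu M\tv'=p_--p(\tr)-M^2(\tv-1)$. The following standard facts follow from this scalar equation:
\begin{gather}
\nu M\tv''=(a-M^2)\tv',\qquad a'<0<\tv'\le Ce^{-c|y|},\qquad |\tU^{(j)}|\le C_j\tv'\quad(j\ge1),\label{prof}\\
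0<m<M<1,\qquad a(+\infty)<M^2,\qquad (v_+-1)M^2=p_--p_+<1 .\label{lax}
\end{gather}
The last inequality is Majda's uniform stability condition \cite{Maj}. We use the weight
\[
A=e^{K(\tv-1)},\qquad A'=K\tv'A,
\]
where $K$ is a large constant.

We write the equations as $\cP(U)=0$, where
\[
\cP(U)=\big(\rho_t+\dv(\rho\bu),\ \bu_t+\bu\cdot\nabla\bu+\rho^{-1}(\nabla p-\A\bu)\big).
\]
In the frame of the shock, with normal variable $y$, the linearization of $\cP$ at $\tU$ is $\pa_t-\cL$, where
\begin{equation}\label{L}
\cL\begin{pmatrix}\phi\\ \psi\end{pmatrix}
=\begin{pmatrix}-\pa_y(w\phi)-\dv(\tr\psi)\\
-w\pa_y\psi-\nabla(\tv p'(\tr)\phi)+\tv\A\psi-(\tu'\psi_1+\nu\tv^2\tu''\phi)e_1\end{pmatrix}.
\end{equation}
For $V=(\phi,\psi)$, define
\[
\tau=-\tv^2\phi,\qquad q=\psi_1+M\tau,\qquad H=M\psi_1+a\tau-\nu M\tau_y,\qquad \psi^\perp=(\psi_2,\psi_3),
\]
and
\begin{align*}
\cE&=\frac{\tr}2\Big(q^2+\frac{H^2}a\Big)+\frac Mm\tr|\psi^\perp|^2,\\
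\cJ&=-\frac M2\Big(q^2+\frac{H^2}a\Big)-qH-\frac{M^2}m|\psi^\perp|^2-\nu qq_y-\frac{2M\mu}m\psi^\perp\cdot\psi^\perp_y .
\end{align*}
The subscript $0$ on a four-component vector denotes its density component.

\begin{lemma}\label{Lflux}
Suppose that $V_t-\cL_0V=b\,\tU'+f$, with $b$ independent of $y$. Then
\begin{equation}\label{flux}
\cE_t+\cJ_y+c\big(q_y^2+|\psi_y^\perp|^2+\tv'H^2\big)\le C(|V|+|\phi_y|)(|f|+|\pa_yf_0|).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{prof}, the quantities $q,H,\psi^\perp$ vanish for $V=\tU'$, so $b$ does not contribute. The force $f$ produces the right side. For $b=0$ and $f=0$, the equations read
\[
\tr\tau_t=q_y-\tr\tv'q,\qquad \tr\pa_t\psi_1=(H+\nu q_y)_y+M\tr\tv'q,\qquad \tr\psi_t^\perp=M\psi_y^\perp+\mu\psi_{yy}^\perp .
\]
Hence $\tr\tau_{yt}=q_{yy}-\tr\tv''q$, and \eqref{prof} gives
\[
\tr q_t=Mq_y+H_y+\nu q_{yy},\qquad \tr H_t=MH_y+aq_y .
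\]
Multiply the equations for $q,H,\psi^\perp$ by $q$, $H/a$ and $2M\psi^\perp/m$. Then use $(1/a)'\ge c\tv'$.
\end{proof}

Let $\cE_-$ and $\cJ_-$ be the quadratic forms in $V$ obtained by letting $y\to-\infty$ and dropping derivatives of $V$. The quadratic fluxes of the relative entropy at the end states are
\[
\cQ_\pm(V)=-\tfrac M2\big(|\psi|^2+\rho_\pm^{-2}p'(\rho_\pm)\phi^2\big)+p'(\rho_\pm)\phi\psi_1 .
\]
By \eqref{lax}, $\cQ_+$ is negative definite. In $\cE_-$ and $\cJ_-$ we have $q\pm H=(1\pm M)(\psi_1\mp\phi)$. Therefore
\begin{equation}\label{key}
\begin{aligned}
\cQ_--\cJ_--\sigma\cE_-={}&\tfrac{1-M}4\big(1-(1-M)(1-m)\big)(\psi_1+\phi)^2\\
&+\tfrac{1+M}4\big((1+M)(1+m)-1\big)(\psi_1-\phi)^2+\tfrac M2|\psi^\perp|^2\ \ge\ c|V|^2 .
\end{aligned}
\end{equation}

\section{Preliminaries}

We write $\|\cdot\|$ for the spatial $L^2$ norm, $\|\cdot\|_T$ for the norm of $L^2(0,T;L^2)$, and $\langle y\rangle=(1+y^2)^{1/2}$. A hat denotes the Fourier transform in $x'$.

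\subsection{Estimates on the linearized operator}
The operator $\cL_k$ couples a transport equation, with speed bounded away from zero, to a parabolic system. As is standard, it generates a $C_0$ semigroup on $\cH=H^1(\R)\times L^2(\R)^3$, with domain $H^2(\R)^4$.

\begin{lemma}\label{Lres}
Let $\re z\ge0$, $V\in H^2(\R)$ and $f=(z-\cL_k)V$.
\begin{enumerate}
\item There is $k_1$ such that $f=0$ and $|k|\ge k_1$ imply $V=0$.
\item For bounded $k$, we have $\|V\|_{H^1}+|z|^{1/2}\|V\|\le C(\|V\|+\|f\|_\cH)$.
\item For $k\ne0$, the operator $z-\cL_k$ is Fredholm of index zero.
\item Assume \eqref{S}. Uniformly in $T$, and in $k$ in a compact subset of $\Sigma^*\setminus\{0\}$, functions $V(t,y)$ satisfy
\[
\|V\|_T\le C\big(\|V(0)\|_{H^2}+\|(\pa_t-\cL_k)V\|_{L^2(0,T;\cH)}\big).
\]
\end{enumerate}
The constants in (1) and (2) are uniform for $1<v_+\le2$.
\end{lemma}

\begin{proof}
Put $\nabla_k=(\pa_y,ik)$, and let $g=1$ or $g=A$. Take the inner product of the equation with $g(\tv p'(\tr)\phi,\tr\psi)$. Since $w\le-M$, the real part gives
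\begin{equation}\label{linen}
c\int\big(g'|\phi|^2+g|\nabla_k\psi|^2\big)\le C\int g'|\psi|(|\psi|+|\nabla_k\psi|)+C\int g\big(\tv'|V|^2+|f||V|\big).
\end{equation}
For $f=0$ and $g=A$ with $K$ large, we get $\int\tv'|\phi|^2+\|\nabla_k\psi\|^2\le C\|\psi\|^2$. This proves (1).

For bounded $k$, the effective velocity $h=\psi_1+\nu\tv^2\phi'$ satisfies
\[
zh+wh'+\nu^{-1}\gamma p(\tr)h=O(\tv')h+O(|V|+|\psi'|+|f|+|f_0'|).
\]
Multiplying by $A\bar h$ with $K$ large gives $\|h\|\le C(\|V\|+\|\psi'\|+\|f\|_\cH)$. Together with \eqref{linen} for $g=1$, this bounds $\|V\|_{H^1}$. Pairing the equation with $V$ gives $|z|\|V\|^2\le C\|V\|_{H^1}^2+\|f\|\|V\|$. This proves (2).

Now let $k$ lie in a compact set not containing $0$. For large $|z|$, (2) gives $\|V\|_{H^1}\le C\|f\|_\cH$. For bounded $z$, pair the transverse momentum equation with $ik\phi$ to get $\|\phi\|^2\le C(\|\psi\|_{H^1}+\|f\|)\|\phi\|_{H^1}$. With \eqref{linen}, (2) and the equation, this yields
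\begin{equation}\label{semiF}
\|V\|_{H^2}\le C\big(\|f\|_\cH+\|(\tv')^{1/2}V\|\big).
\end{equation}
The last term is compact on $H^2$. Thus $z-\cL_k$ is semi-Fredholm for $\re z\ge0$. It is invertible for large real $z$, so (3) follows.

Under \eqref{S}, a compactness argument removes the last term of \eqref{semiF}, uniformly on compact sets of $(z,k)$. So the resolvent is uniformly bounded on $\cH$ for $\re z\ge0$. The Paley--Wiener theorem, applied to $V-e^{-t}V(0)$ with the force extended by zero after $T$, gives (4).
\end{proof}

\subsection{Useful inequalities}
We use Hardy's inequality in $x_1$ and the bound
\begin{equation}\label{prod}
\|f(x_1)W\|\le C\|f\|_{L^2(\R_+)}\|W\|_{H^1(\Omega)} .
\end{equation}
If $\Sigma$ is not compact, Ladyzhenskaya's inequality on half-plane slices and the trace theorem give
\begin{equation}\label{lady}
\|W\|_{L^4(\Omega)}^2\le C\|W\|_{H^1}\|\nabla W\| .
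\end{equation}
For $\psi|_{x_1=0}=0$ we have the usual elliptic estimate
\begin{equation}\label{ell}
\|\nabla^2\psi\|_{H^j}\le C(\|\A\psi\|_{H^j}+\|\nabla\psi\|),\qquad j=0,1 .
\end{equation}

Let $P$ act at frequency $k\neq0$ as the orthogonal projection of $L^2(\R_+)$ onto $e^{-|k|x_1}$, and as zero at $k=0$. It commutes with $\nabla'$, and
\begin{equation}\label{Pest}
\|\nabla^2P\pi\|\le C\|\nabla'^2\pi\|,\qquad \|\nabla^2P\pi\|_{L^2(x_1>1)}\le C\|\nabla\pi\| .
\end{equation}

\begin{lemma}\label{Llame}
Let $\psi\in H^3\cap H^1_0$, $\pi\in H^2$ and $G=\A\psi-\nabla\pi$. Then $F=\nu\dv\psi-\pi+\frac{\mu}{\nu+\mu}P\pi$ satisfies $\|\nabla^2F\|\le C\|\nabla G\|$.
\end{lemma}

\begin{proof}
We work at a fixed frequency $k$. We have $\Delta F=\dv G$, which suffices if $k=0$. For $k\ne0$, let $h=e^{-|k|x_1+ik\cdot x'}$. The field $Z=x_1\nabla h$ vanishes on the boundary, and
\[
\dv Z=-|k|h,\qquad \A Z=-(\nu+\mu)|k|\nabla h,\qquad \|Z\|\le C\|h\| .
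\]
Hence $\langle G,Z\rangle=|k|\langle(\nu+\mu)\dv\psi-\pi,h\rangle$, which gives $|k|\|PF\|\le C\|G\|$.

Let $F_1$ solve $\Delta F_1=\dv G$ with zero boundary value. Then $\|\nabla^2F_1\|\le C\|\nabla G\|$ and $F-F_1=PF-PF_1$. The claim follows from \eqref{Pest}.
\end{proof}

\subsection{Harmonic majorants}
Fix $k\ne0$. For $f\in L^2(\R_+)$, possibly with values in a Hilbert space, put
\[
\check f(z)=|k|^{1/2}\int_0^\infty e^{-|k|zt}f(t)\,dt .
\]
For a function $F$ on an open set $\cO\subset\{\re z>0\}$, let $[F]_\cO$ be the infimum of all $B$ for which there is a harmonic function $h\ge|F|^2$ on $\cO$ with
\[
h(x)\le B^2/x\qquad\text{for all real }x\ge1\text{ in }\cO .
\]
This quantity is monotone in $|F|$. It satisfies the triangle inequality, as one sees by taking $h=(B_1+B_2)(h_1/B_1+h_2/B_2)$.

The Poisson integral of the boundary values of $|\check f|^2$ majorizes $|\check f|^2$, and is at most $2\|f\|^2/x$ at $x>0$. Consequently,
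\begin{equation}\label{comp}
[\check f\circ\Psi]_\cO\le C\|f\|
\end{equation}
for every holomorphic $\Psi:\cO\to\{\re z>0\}$ such that $\Psi(x)\ge x/3$ for real $x\ge1$.

Let $\D_R=\{\re z>0,\ |z|<R\}$. The next lemma expresses causality when a transform is known only on $\D_R$.

\begin{lemma}\label{Lcaus}
Let $X_t+|k|X=g$, $X(0)=0$ and $R\ge2$. Suppose that $\check g=F+e^{-|k|zT}F_T$ on $\D_R$, where $F$ and $F_T$ are holomorphic and continuous up to the boundary. Then, with an absolute constant $C$,
\[
|k|\|X\|_{L^2(0,T)}\le C[F]_{\D_R}+CR^{-1}\big([F_T]_{\D_R}+\|g\|\big).
\]
\end{lemma}

\begin{proof}
By scaling, take $|k|=1$. Put $\chi(z)=1+z^2/R^2$. The conformal map $z\mapsto R/z-z/R$ onto the half-plane shows that harmonic measure on $\pa\D_R$, seen from $R/2$, is at least $cR^{-1}|\chi||dz|$. Hence
\begin{equation}\label{hm}
\int_{\pa\D_R}|\chi||F|^2|dz|\le C[F]_{\D_R}^2 ,
\end{equation}
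and the same holds for any function continuous on $\overline{\D}_R$.

For $\|b\|_{L^2(0,T)}=1$, let $B(z)=\int_0^Te^{zt}b\,dt$. Then
\[
\int_0^TXb\,dt=\frac1{2\pi i}\int_{i\R}\frac{\check gB}{z+1}\,dz .
\]
On $i\R$ we have $|1-\chi\mathbf 1_{|z|\le R}|\le|z+1|/R$. So inserting $\chi\mathbf 1_{|z|\le R}$ costs $CR^{-1}\|g\|$. The term containing $F$ is then bounded by \eqref{hm}.

In the term containing $F_T$, move the contour to the semicircle, where $|z+1|\ge R$. Since $e^{-zT}B$ is the transform of $b(T-\cdot)$, \eqref{comp} and \eqref{hm} bound this term by $CR^{-1}[F_T]_{\D_R}$.
\end{proof}

\section{Main propositions for proof of Theorem \ref{T1}}

We prove the compact case first. It provides the global planar solution $U^\flat(t,x_1)$ with initial value $U^\beta$, which is then used in the noncompact case. To avoid repetition, the estimates for the two cases are written together.

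\subsection{Local existence}\label{s:local}
Let $U^{\rm ref}=U^\beta$ if $\Sigma$ is compact, and $U^{\rm ref}=U^\flat$ otherwise. We consider solutions with $\inf\rho>0$ and
\[
U-U^{\rm ref}\in C([0,T];H^2)\cap H^1(0,T;H^1),\qquad \bu-\bu^{\rm ref}\in L^2(0,T;H^3).
\]
As in \cite{KKL}, we take the standard local theory as known; see \cite{KK}. Data with $U_0-U^\beta\in H^2$, $\inf\rho_0>0$ and $\bu_0|_{x_1=0}=\bu_-$ give a unique local solution in this class. It continues as long as $\|U-U^{\rm ref}\|_{H^2}$ and $\|1/\rho\|_{L^\infty}$ stay bounded. The energy identities below are justified in this class by the usual regularization.

\subsection{Construction of the shift}
Put $\ell(t)=\beta+\sigma t$. If $\Sigma$ is compact, set $s^\flat=\ell$ and $W^\flat=0$. Otherwise, let
\[
U^\flat=U^{s^\flat}+W^\flat,\qquad W^\flat=(\phi^\flat,\psi^\flat e_1),
\]
be the decomposition that the compact case gives for the planar solution. Define
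\[
s=s^\flat(t)+X(t,x'),\qquad y=x_1-s,\qquad \bar U=U^s+W^\flat,\qquad W=(\phi,\psi)=U-\bar U .
\]
Then $\psi=0$ on the boundary.

Fix $\varphi_0\in C_c^\infty(-1,1)$ with $\int\varphi_0\tr'=1$. Let $J$ be the Fourier projection onto $|k|\le k_*\le1$, where $k_*>0$ is so small that $J$ is the mean value when $\Sigma$ is compact. Let $|D'|$ have symbol $|k|$. We define $X$ by
\begin{equation}\label{shift}
X_t+|D'|X=-Jb,\qquad X(0)=0,\qquad b(t,x')=\int\varphi_0(y)\phi(t,s+y,x')\,dy .
\end{equation}
This is a locally Lipschitz ordinary differential equation in $JL^2(\Sigma)$. Related front equations are used in \cite{GMWZ,LLLY}. On $JL^2(\Sigma)$, all Sobolev norms and the $L^\infty$ norm are bounded by the $L^2$ norm.

\subsection{Main propositions for a priori estimates}
Let $E=\|W\|_{H^2}^2$ and
\begin{gather*}
\cD=\big\|(\langle y\rangle^{-1}+\langle x_1\rangle^{-1})W\big\|^2+\|\nabla\phi\|_{H^1}^2+\|\nabla\psi\|_{H^2}^2+\|W_t\|_{H^1}^2,\\
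\cI=\|W(0)\|_{H^2}+e^{-c_*\beta},\qquad \cN^2=\cI^2+\sup_{[0,T]}E+\int_0^T\cD\,dt .
\end{gather*}
Here $c_*>0$ is small compared with the decay rate of the profile.

\begin{proposition}\label{P1}
Assume \eqref{S}. There are $\varepsilon_1,C>0$, independent of $T$, such that $\cN+\beta^{-1}\le\varepsilon_1$ implies $\cN\le C\cI$.
\end{proposition}

\begin{proposition}\label{P2}
Let $\Sigma$ be compact and assume \eqref{S}. There are $\theta\in(0,1)$ and $c>0$ such that, if $\cI_1=\beta\|W(0)\|_{H^2}+\|x_1W(0)\|+e^{-c\beta}$ is small enough, then
\[
\sup_{t\ge0}s^{1+\theta}E+\int_0^\infty(s^\theta E+s^{1+\theta}\cD)\,dt\le C\cI_1^2 .
\]
If $W(0)=0$, the solution is planar and also $\int_0^\infty s^{1+\theta}\|\pa_1^3\phi\|^2dt\le C\cI_1^2$.
\end{proposition}

By Lemma \ref{Lres}(1), \eqref{S} holds on a narrow torus. Applying the two propositions there constructs $U^\flat$ for every shock satisfying \eqref{out}. Put $\fd^2=\cD^\flat+\|\pa_1^3\phi^\flat\|^2+e^{-c\ell}$. In the compact case put $E^\flat=0$ and $\fd^2=e^{-c\ell}$. Then
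\begin{equation}\label{back}
\begin{gathered}
\sup_t\ell^{1+\theta}E^\flat+\int_0^\infty\big(E^\flat+\ell^{1+\theta}\fd^2+\fd\big)dt\le Ce^{-c\beta},\\
\|\pa_1W^\flat\|_{H^2(\R_+)}+\|W^\flat_t\|_{H^1(\R_+)}+|\dot s^\flat-\sigma|+|\ddot s^\flat|\le C\fd,\qquad |W^\flat|\le C\langle x_1-s^\flat\rangle^{1/2}\fd .
\end{gathered}
\end{equation}

\subsection{Notations}
Constants may depend on the shock, the viscosities and $\Sigma$, but not on $T$ or $\beta$. The symbol $o(1)$ denotes a quantity tending to zero with $\cN+\beta^{-1}$, uniformly in $T$.

A quantity $B\ge0$ is \emph{negligible} if, for every $\epsilon>0$, there is $C_\epsilon$ such that
\[
B\le\epsilon\cN+C_\epsilon\cI\qquad\text{whenever }\ \cN+\beta^{-1}\le1/C_\epsilon .
\]
We denote such quantities by $\negl$. If $B$ is negligible, so is $(B\cN)^{1/2}$. Proposition \ref{P1} will follow once $\cN$ is shown to be negligible.

A function is called negligible if its norm $\|\cdot\|_T$ is negligible. It is \emph{locally negligible} if its restriction to $|y|\le L$ is negligible for each fixed $L$.

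\subsection{Estimates on the shift and the residual}
Write $|\pa X|=|X_t|+|\nabla'X|+|\nabla'^2X|$. Squaring \eqref{shift} and integrating gives
\[
\|X_t\|_T^2+\|\nabla'X\|_T^2+\||D'|^{1/2}X(T)\|^2=\|Jb\|_T^2 .
\]
Hence
\begin{equation}\label{Xest}
\begin{gathered}
\|\pa X\|_T+\sup_t\|\pa X\|\le C\big(\|b\|_T+\sup_t\|W\|\big)\le C\cN,\qquad \|X_{tt}\|_T\le C\cN,\\
\|X\|\le Ct^{1/2}\cN,\qquad \|X\|_{L^\infty}\le Ct^{\theta/3}\cN\quad\text{if $\Sigma$ is not compact}.
\end{gathered}
\end{equation}
The last bound follows from $\|X\|_{L^\infty}\le C\||D'|^{1/2-\theta/3}X\|$ by interpolation. In particular, $s_t-\sigma$, $\nabla's$ and $s/\ell-1$ are $o(1)$.

\begin{lemma}\label{Lresid}
We have $\cP(\bar U)=:(R_0,\mathbf R)=-(\pa_t-\cL)(X\tU')+r$, where $r=(r_0,\mathbf r)$ satisfies
\begin{equation}\label{rest}
\|\langle y\rangle r\|_T+\sup_t\|r\|+\|r_0\|_{L^2H^2}+\|\mathbf r\|_{L^2H^1}+\|\mathbf r_t\|_{L^2H^{-1}}\le o(1)\cN .
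\end{equation}
In the coordinates $(t,y,x')$, on each fixed slab $|y|\le L$,
\begin{equation}\label{loceq}
(\pa_t-\cL)(W-X\tU')=f,\qquad \|f\|_T+\|\pa_yf_0\|_T\le o(1)\cN .
\end{equation}
\end{lemma}

\begin{proof}
In the compact case, $r$ is supported in $x_1\le1$. Its derivatives in \eqref{rest} are $O(e^{-c\ell})(1+|X_{tt}|)$, and $e^{-c\beta}=o(1)\cI$. This gives \eqref{rest}.

In the noncompact case, put $\Psi(\vartheta)=\cP(U^{s^\flat+\vartheta}+W^\flat)$ for constant $\vartheta$. Then $\cP(\bar U)$ equals $\Psi(X)$ plus the terms in which a derivative falls on $X$. These terms carry a factor $O(e^{-c|y|})$. Replacing $\bar U$ by $\tU$ and $\zeta$ by $1$ in them, and dropping products of derivatives of $X$, leaves $-(\pa_t-\cL)(X\tU')$. By \eqref{back} and \eqref{Xest}, the error satisfies \eqref{rest}.

Since $\Psi(0)=0$, we have $\Psi(X)=X\int_0^1\Psi'(\vartheta X)d\vartheta$. By translation invariance, $\Psi'$ would vanish if $W^\flat=0$, $\dot s^\flat=\sigma$ and $\zeta=1$. So, apart from terms of size $e^{-c\ell}$ supported in $x_1\le1$, each term of $\Psi'(\vartheta)$ has a coefficient $O(e^{-c|x_1-s^\flat-\vartheta|})$ and one of the factors
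\[
\dot s^\flat-\sigma,\qquad W^\flat,\qquad \pa_1W^\flat,\qquad \pa_1^2\psi^\flat .
\]
The last factor occurs only in the momentum components. By \eqref{back} and \eqref{Xest}, the spatial norms of $\Psi(X)$ that are integrated in \eqref{rest} are at most
\[
C\fd\,(\|X\|+\|X_t\|)(1+\|X\|_{L^\infty})^{3/2}\le C\fd\,\ell^{(1+\theta)/2}\cN .
\]
Also $\|\Psi(X)\|\le C\|X\|(E^\flat+e^{-c\ell})^{1/2}$. This proves \eqref{rest}.

Finally, subtract the equations for $U$ and $\bar U$. Besides $r$, the force $f$ contains quadratic terms in $W$, and linear terms with a coefficient $W^\flat$, $s_t-\sigma$, $\nabla's$ or a derivative of these. Sobolev's inequality and \eqref{prod} give \eqref{loceq}.
\end{proof}

\subsection{Global-in-time existence and long-time behavior}
We deduce Theorem \ref{T1} from the two propositions. Since $\cN$ is continuous in $T$, Proposition \ref{P1} and continuation give a global solution with $\cN\le C\cI$. Together with \eqref{Xest}, this proves \eqref{stab}.

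The function $\|\nabla W\|^2+\|X_t\|^2+\|\nabla'X\|^2$ belongs to $W^{1,1}(0,\infty)$, so it tends to zero. Thus
\[
\sup_{x_1}\|W\|_{L^2(\Sigma)}^2\le2\|W\|\|\pa_1W\|\to0 .
\]
The $H^2$ bound makes $W$ uniformly H\"older continuous in $x$, so $W\to0$ uniformly. With \eqref{back}, this proves \eqref{conv}.

Under the hypothesis of Proposition \ref{P2},
\[
\int_0^\infty|X_t|\,dt\le C\Big(\int_0^\infty s^{-1-\theta}dt\Big)^{1/2}\Big(\int_0^\infty s^{1+\theta}\cD\,dt\Big)^{1/2}\le C\cI_1 .
\]
This proves assertion (2). It also shows that $s^\flat-\ell$ has a limit $x_\beta=O(e^{-c\beta})$.

Let $\Sigma=\R^2$. By \eqref{shift}, $|k||\hat X(t,k)|^2$ is bounded by $\int_0^\infty|\hat b|^2dt$ and tends to zero for almost every $k$. Dominated convergence gives $\|X\|_{L^\infty}\le C\||D'|^{1/2}X\|\to0$. This proves assertion (1).

\section{Zeroth order estimates}

The goal of this section is the following lemma.

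\begin{lemma}\label{Lmain}
Under \eqref{S}, $W$ is locally negligible.
\end{lemma}

\subsection{The weighted relative entropy}
Let $\pi=p(\rho)-p(\bar\rho)$, $p(\rho|\bar\rho)=\pi-p'(\bar\rho)\phi$, and
\[
\eta=\frac12\rho|\psi|^2+\frac{p(\rho|\bar\rho)}{\gamma-1},\qquad \mathbb S_j\psi=\mu\pa_j\psi+(\mu+\lambda)(\dv\psi)e_j .
\]
The perturbation equations are
\begin{equation}\label{pert}
\begin{aligned}
&\phi_t+\bu\cdot\nabla\phi+\rho\dv\psi=-\psi\cdot\nabla\bar\rho-\phi\dv\bar\bu-R_0,\\
&\rho\psi_t-\A\psi+\nabla\pi=\mathbf g:=-\rho\bu\cdot\nabla\psi-\rho\psi\cdot\nabla\bar\bu-\frac\phi{\bar\rho}\big(\A\bar\bu-\nabla p(\bar\rho)\big)-\rho\mathbf R .
\end{aligned}
\end{equation}
They imply
\begin{align*}
&\eta_t+\sum_j\pa_j\big(\eta u_j+\pi\psi_j-\psi\cdot\mathbb S_j\psi\big)+\sum_j\pa_j\psi\cdot\mathbb S_j\psi=\mathcal S,\\
&\mathcal S=-\rho(\psi\cdot\nabla\bar\bu+\mathbf R)\cdot\psi-p(\rho|\bar\rho)\dv\bar\bu-\frac\phi{\bar\rho}\big(\psi\cdot\A\bar\bu+p'(\bar\rho)R_0\big).
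\end{align*}
By Lemma \ref{Lresid},
\begin{equation}\label{Sest}
|\mathcal S|\le C\tv'|W|(|W|+|\pa X|)+C\fd|W|^2+C|W||r| .
\end{equation}
The last two terms have space-time integral $o(1)\cN^2$, by \eqref{back} and \eqref{rest}.

For a bounded Lipschitz weight $g(t,y)\ge0$, we obtain
\begin{equation}\label{RE}
\frac d{dt}\int_\Omega g\eta+\mu\int_\Omega g|\nabla\psi|^2+m\int_{x_1=0}g\eta\le\int_\Omega\big(g_t\eta+g_y\cQ+g\mathcal S\big),
\end{equation}
where, for $\pm y>0$,
\[
\cQ=\cQ_\pm(W)+O\big(e^{-c|y|}+o(1)\big)|W|^2+O(|\psi||\nabla\psi|).
\]
Take $g=0$ for $y\le L$, $g=1$ for $y\ge2L$, and $g$ linear in between. Since $\cQ_+$ is negative definite, we get, for every large fixed $L$,
\begin{equation}\label{up}
\frac1L\int_0^T\!\!\int_{L<y<2L}\big(|W|^2+|\nabla W|^2\big)\le\frac CL\cN^2+\negl^2 ,
\end{equation}
with $C$ independent of $L$.

\subsection{Transverse frequencies away from zero}

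\begin{lemma}\label{Lmid}
For each $k_0>0$, the part of $\nabla'X$ with frequencies $|k|\ge k_0$ is negligible. Moreover, $\nabla'W$ and $\nabla'\nabla\psi$ are locally negligible.
\end{lemma}

\begin{proof}
Use the coordinates $(t,y,x')$. Let $\chi_L(y)=\chi(y/L)$ be a smooth cutoff, equal to $1$ for $|y|\le L$ and to $0$ for $|y|\ge2L$. By \eqref{loceq}, $V=\chi_LW-X\tU'$ satisfies
\[
(\pa_t-\cL)V=\chi_Lf-[\cL,\chi_L]W-(1-\chi_L)(\pa_t-\cL)(X\tU').
\]
Let $\Pi$ be the projection onto $k_0\le|k|\le1/k_0$. On its range, $W$ is controlled by $k_0^{-1}\nabla'W$. So the projected right side is bounded in $L^2(0,T;L^2(\Sigma;\cH))$ by $(C_{k_0}L^{-1}+o(1))\cN$. Lemma \ref{Lres}(4) gives
\[
\|\Pi V\|_T\le C_{k_0}L^{-1}\cN+\negl .
\]
Equation \eqref{shift} reads $X_t+|D'|X+X=-J\int\varphi_0V_0\,dy$. Hence $\Pi X$ and $\Pi\chi_LW$ satisfy the same bound. As $L$ is arbitrary, $\Pi X$ is negligible and $\Pi W$ is locally negligible.

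On a fixed slab, the other frequencies contribute at most $Ck_0\cN$ to $\|\nabla'W\|_T$. So $\nabla'W$ is locally negligible. Interpolation with $\|\nabla\psi\|_{L^2H^2}\le\cN$ gives the last claim.
\end{proof}

\subsection{Low transverse frequencies and reflections at the boundary}

\begin{lemma}\label{Llow}
$\nabla'X$ is negligible.
\end{lemma}

For compact $\Sigma$ we have $\nabla'X=0$. In this subsection we assume that $\Sigma$ is not compact, and prove the lemma in five steps.

\medskip
\noindent$\bullet$ \textbf{Step 1: A system with constant coefficients.}
The equations have the conservation form $\pa_t\cU+\sum_j\pa_j\cF_j=0$, with
\[
\cU=(\rho,\rho(\bu-\bu_-)),\qquad \cF_j=u_j\cU+(0,pe_j-\mathbb S_j\bu).
\]
The linearized fluxes at $U_-$, acting on $V=(V_0,\mathbf V)$, are
\[
\cF_j^-V=-m\delta_{1j}V+(V_j,V_0e_j-\mathbb S_j\mathbf V).
\]
Let $\delta\cU$ and $\delta\cF_j$ be the differences between the values at $U$ and $\bar U$. They satisfy the conservation law with source $-D\cU(\bar U)\cP(\bar U)$. By Lemma \ref{Lresid}, this source equals
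\begin{equation}\label{source}
X_t\,\cU(\tU)'+\Big(0,\ -\mu\tu'\Delta_{x'}X,\ \big(p(\tr)'-(\mu+\lambda)\tu''\big)\nabla'X\Big),
\end{equation}
up to an error whose product with $\langle y\rangle$ has norm $o(1)\cN$. By \eqref{lax}, the integral of \eqref{source} in $y$, without the term $\Delta_{x'}X$, is
\[
\cR=-(1-\rho_+)\big(X_t,\ MX_t,\ v_+M^2\nabla'X\big).
\]

Flatten the front by $x_1=\kappa\xi$ with $\kappa=s/\ell$, so that $y=\kappa(\xi-\ell)$. The density, the transverse fluxes and the source are multiplied by $\kappa$. The normal flux becomes
\[
\delta\cF_1-\xi\kappa_t\,\delta\cU-\xi\sum_{j=2,3}\pa_j\kappa\,\delta\cF_j .
\]
Let $\mathfrak e(t)=\|\kappa-1\|_{L^\infty}+\ell\|\nabla_{t,x'}\kappa\|_{L^\infty}$. By \eqref{back}, \eqref{Xest} and Hardy's inequality in time, $\mathfrak e$ is $o(1)$ in $L^2\cap L^\infty(0,T)$.

Let $\chi^L$ be a cutoff at scale $L$, equal to $1$ for $y\le L$ and to $0$ for $y\ge2L$. Then $V=\kappa\chi^L\delta\cU$ satisfies, in the variables $(t,\xi,x')$,
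\begin{equation}\label{wedge}
V_t+\sum_j\pa_j\big(\cF_j^-V+Q_j+Q_j^{\rm loc}\big)=\cR\,\delta_{\xi=\ell(t)}+r^\sharp .
\end{equation}
All terms are supported in $\xi\le\ell+3L$. With the weight $\varpi$ given by $\varpi^{-2}=\langle\xi-\ell\rangle^{-2}+L^{-1}\mathbf 1_{[0,3L]}(\xi-\ell)$, they satisfy
\begin{equation}\label{Qest}
\|Q\|_T\le o(1)\cN,\qquad \|\varpi Q^{\rm loc}\|_T\le C_L\cN,\qquad \|\varpi r^\sharp\|_T\le CL^{-1/2}\cN+\negl .
\end{equation}
The three remainders are obtained as follows.
\begin{itemize}
\item $Q$ contains the nonlinear terms and the terms due to $W^\flat$ and $\kappa$. It is bounded by $C(|W|+(E^\flat)^{1/2}+\mathfrak e)(|W|+|\nabla W|)$, so \eqref{lady} and \eqref{back} apply.
\item $Q^{\rm loc}$ contains the linear terms due to $\tU-U_-$ and $\chi^L$. These are bounded by $C(e^{-c|y|}+\mathbf 1_{0\le y\le2L})(|W|+|\nabla W|)$. It also contains a field of size $e^{-c|y|}|\pa X|$ whose divergence is \eqref{source} minus $\cR\,\delta_{\xi=\ell}$. Here we replace $y$ by $\xi-\ell$, and cut the field off upstream and near the boundary. This costs $(Ce^{-cL}+o(1))\cN$ in $\|\varpi r^\sharp\|_T$.
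\item $r^\sharp$ also contains the error in \eqref{source}, and the terms $O(L^{-1})(|W|+|\nabla W|)\mathbf 1_{L<y<2L}$ from differentiating $\chi^L$. The latter are bounded by \eqref{up}.
\end{itemize}

At $\xi=0$ we have $\mathbf V=0$. The total normal flux there is $\cF_{\rm b}=\delta\cF_1|_{x_1=0}$, and $\|\cF_{\rm b}\|_T\le C\cN$. Put $\mathbf l=(1,m,0,0)$ and $n_*=(1-m^2)/(m\nu)>0$. Then
\[
\mathbf l\cdot\cF_1^-W=m\nu(n_*\psi_1-\pa_1\psi_1)-m(\mu+\lambda)\dv_{x'}\psi^\perp,\qquad \int_0^\infty e^{-n_*x_1}(n_*\psi_1-\pa_1\psi_1)\,dx_1=0 .
\]
Integrating the conservation law for $\delta\cU$ against $e^{-n_*x_1}\mathbf l$ therefore gives
\begin{equation}\label{wall}
\mathbf l\cdot\cF_{\rm b}=\pa_tb_0+\dv_{x'}b_1+b_2,\qquad \|(b_0,b_1)\|_T+\sup_t\|b_0\|\le C\cN,\qquad \|b_2\|_T\le o(1)\cN .
\end{equation}

\medskip
\noindent$\bullet$ \textbf{Step 2: Adjoint plane waves.}
Fix $R'$, and let $z\in\overline{\D}_{R'}$. Let $k\ne0$ be small depending on $R'$, and put $k^\circ=k/|k|$. The adjoint system for $Z=(Z_0,\mathbf Z)$ is
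\[
Z_t-mZ_\xi+(\dv\mathbf Z,\nabla Z_0+\A\mathbf Z)=0 .
\]
With $\Lambda=\omega+mn$, it has the solutions $\bz\,e^{|k|(-\omega t+n\xi)-ik\cdot x'}$, where
\begin{align}
\Lambda^2&=(1+\nu|k|\Lambda)(n^2-1),&\bz&=\big(\Lambda/(1+\nu|k|\Lambda),\ n,\ -ik^\circ\big),\label{ac}\\
\text{or}\qquad\Lambda&=\mu|k|(n^2-1),&\bz&=\big(0,\ 1/n,\ -ik^\circ\big).\label{vo}
\end{align}

For $\Lambda=z+Mn$, equation \eqref{ac} has two roots that stay bounded as $k\to0$. Their limits are
\[
\frac{Mz\pm\sqrt{z^2+1-M^2}}{1-M^2}.
\]
Neither root lies in the strip $|\re n|\le\epsilon|k|$ if $\epsilon=\epsilon(R')$ is small. Indeed, in that strip $|\im\Lambda|\ge1/2$, and the imaginary part of \eqref{ac} gives
\[
2\re\Lambda+\nu|k|\big(1+(\im n)^2\big)=O(\epsilon|k|).
\]
This contradicts $\re\Lambda\ge-\epsilon|k|$. By continuity from $z=1$, one root lies on each side of the strip. So both are simple and holomorphic. Each converges uniformly to the branch with the corresponding sign: away from the branch points this follows by connectedness, and near them the two limits are close.

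Let $n_0(z)$ be the root with positive real part, and set $\omega=z+\sigma n_0$. By the same argument with $\Lambda=\omega+mn$, equation \eqref{ac} has a bounded root $n_1(\omega)$ with negative real part. Let $n_2(\omega)=-\omega/m+O(|k|)$ be the bounded root of \eqref{vo}. Taking the real part of \eqref{vo} for the last root, we have
\begin{equation}\label{damp}
\re n_0,\ -\re n_1,\ -\re n_2\ \ge\ c(R')|k| .
\end{equation}
Let $\Lambda_j$ and $\bz_j$ be the corresponding values, and define
\begin{gather*}
z_j=\omega-\sigma n_j,\qquad \Delta_j=\bz_j\cdot(z_j,Mz_j,iv_+M^2k^\circ),\qquad \alpha_j=\frac{(z+1)\Delta_j}{(z_j+1)\Delta_0},\\
\varsigma=\sqrt{\omega^2+1-m^2},\qquad \rc_0=1,\qquad \rc_1=\frac{\varsigma\omega+m}{\varsigma\omega-m},\qquad \rc_2=\frac{-2\varsigma\omega}{\varsigma\omega-m}.
\end{gather*}
Dot products are bilinear, and square roots have nonnegative real part. We have $z_0=z$ and $\re z<\re\omega<\re z_j$ for $j=1,2$. The functions $n_j,\omega,z_j$ are real for real $z$.

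Put $|z|_1=|\re z|+|\im z|$. We claim that there are constants $c_0\in(0,1]$, $K_1\ge2$, $\Theta<1$ and $C$, \emph{independent of $R'$}, such that for small $k$
\begin{gather}
|z|_1+2c_0\le|z_j|_1\le\tfrac14K_1(1+|z|)\quad(j=1,2),\qquad |n_j(x)|\ge x/3\quad(x\ge1,\ j=0,1,2),\label{esc}\\
|\bz_j|\le C(1+|z|),\qquad |\Delta_0|\ge(1+|z|)^2/C,\qquad |\alpha_j|\le C,\label{lop}\\
|\rc_1\alpha_1|+|\rc_2\alpha_2|\le\Theta\qquad\text{if }|z|\ge C .\label{contr}
\end{gather}
By uniform convergence, it suffices to check these bounds, with a margin, in the limit $k=0$ for all $\re z\ge0$.

In that limit, put $\mathsf w=\Lambda_0+n_0$. Then $\re\mathsf w\ge0$, $|\mathsf w|^2\ge\frac{1+M}{1-M}$, and
\[
n_0=\tfrac12(\mathsf w+\mathsf w^{-1}),\qquad \Lambda_0=\tfrac12(\mathsf w-\mathsf w^{-1}),\qquad z=\Phi(\mathsf w):=\tfrac12\big((1-M)\mathsf w-(1+M)\mathsf w^{-1}\big).
\]
The reflected root corresponds to replacing $\mathsf w$ by $-\frac{1+m}{1-m}\mathsf w^{-1}$. Hence
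\[
z_1=\Phi(D\mathsf w),\qquad D=\frac{(1+M)(1-m)}{(1-M)(1+m)}>1,\qquad z_2=\frac Mm\,\omega .
\]
In polar coordinates,
\[
2|\Phi(\varrho e^{i\vartheta})|_1=\Big((1-M)\varrho-\frac{1+M}\varrho\Big)\cos\vartheta+\Big((1-M)\varrho+\frac{1+M}\varrho\Big)|\sin\vartheta| .
\]
Both brackets increase by at least a positive constant when $\varrho$ is replaced by $D\varrho$. Also, $z$ and $n_0$ lie in the same quadrant and $|n_0|\ge c$, so $|\omega|_1\ge|z|_1+c$. This proves the lower bound for $|z_j|_1$. For real $z=x$ we have $n_0\ge x$, $-n_1\ge\omega/(1+m)$ and $-n_2=\omega/m$. The upper bounds for $z_j$ and $\bz_j$ are immediate.

In the limit we also have
\[
\Delta_j=(1-M^2)\Lambda_j^2+(v_+-1)M^2,\qquad \Lambda_2=0 .
\]
If $\Delta_0=0$, then $\Lambda_0$ is imaginary. So $\mathsf w$ is imaginary and $(1-M^2)|\Lambda_0|^2\ge1$, which contradicts \eqref{lax}. Since $\Lambda_0\sim z/(1-M)$ at infinity, \eqref{lop} follows. Finally, as $|z|\to\infty$,
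\[
\rc_1\to1,\qquad \rc_2\to-2,\qquad \alpha_1\to\frac{(1-m)(1-M)}{(1+m)(1+M)}<1,\qquad \alpha_2\to0 .
\]
This proves \eqref{contr}.

\medskip
\noindent$\bullet$ \textbf{Step 3: The reflection operator.}
Since $(\varsigma\omega)^2-m^2=(\omega^2+1)(\omega^2-m^2)$, and $\varsigma\omega=-m$ at $\omega=\pm i$, the only singularity of $\rc_1,\rc_2$ in $\re\omega\ge0$ is a simple pole at $\omega=m$. Moreover $\rc_1+\rc_2=-1$. At $\omega=m$ we have, for every small $k$,
\[
n_1=n_2=-1,\qquad \bz_1=\bz_2 .
\]
Fix $\epsilon_1<m/2$ so small that $z_1$ and $z_2$, as functions of $\omega$, vary by less than $c_0$ in $|\cdot|_1$ on the disc $|\omega-m|<2\epsilon_1$. Suppose that $f_1,f_2$ are holomorphic on this disc, agree at $m$, and satisfy $|f_j|^2\le h_j$ with $h_j$ harmonic. The maximum principle and Harnack's inequality give
\begin{equation}\label{pole}
|\rc_1f_1+\rc_2f_2|^2\le C(h_1+h_2)\qquad\text{for }|\omega-m|\le\epsilon_1 .
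\end{equation}
Elsewhere the $\rc_j$ are bounded. Each pair of terms with $j=1,2$ below has this form, up to a common factor. So the pole is removable, and the $\rc_j$ can be treated as bounded in estimates of $[\,\cdot\,]$.

In the limit $k=0$ we have $n_0-m\Lambda_0=\varsigma=-(n_1-m\Lambda_1)$. The identities
\[
1+\rc_1+\rc_2=0,\qquad \varsigma-\rc_1\varsigma-\rc_2m/\omega=0
\]
then say that $\sum_j\rc_j\bz_j$ is parallel to $\mathbf l$. Hence, uniformly on $\overline{\D}_{R'}$,
\begin{equation}\label{par}
\sum_{j=0}^2\rc_j\bz_j=O_{R'}(1)\,\mathbf l+o_{k\to0}(1).
\end{equation}

For $\beta'\ge0$, define
\[
(\cT_{\beta'}F)(z)=-\sum_{j=1,2}\rc_j\alpha_je^{|k|(n_j-n_0)\beta'}F(z_j).
\]
The exponentials have modulus at most $1$. Let $R\ge2$, $R'=K_1^NR$, and
\[
\cO_i=\{z\in\D_{K_1^iR}:\ |z|_1>ic_0\},\qquad 0\le i\le N .
\]
By \eqref{esc}, if $z\in\cO_i$, then all points of the right half-plane within $c_0$ of $z_1$ or $z_2$, in $|\cdot|_1$, lie in $\cO_{i+1}$. Since $z_j(x)\ge x$ for real $x$, we have $[F\circ z_j]_{\cO_i}\le[F]_{\cO_{i+1}}$. By \eqref{lop} and \eqref{pole},
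\[
[\cT_{\beta'}F]_{\cO_i}\le C[F]_{\cO_{i+1}}
\]
for holomorphic $F$. By \eqref{contr}, $C$ can be replaced by $\Theta$ once $i$ exceeds a fixed number. Therefore
\begin{equation}\label{iter}
[\cT_{\beta'}^iF]_{\D_R}\le C\Theta^i[F]_{\D_{R'}},\qquad 0\le i\le N,
\end{equation}
with $C$ independent of $R$, $N$ and $\beta'$.

\medskip
\noindent$\bullet$ \textbf{Step 4: The functional equation.}
Let $g=-J b\,\mathbf 1_{[0,T]}$, and extend $X$ to $t>T$ by $X_t+|D'|X=g$. Let $G$ be the transform $\check{\ }$ of $\hat g(\cdot,k)$. We take $k$ so small that $e^{3L|k||n_0|}\le2$. Test the Fourier transform of \eqref{wedge} on $[0,T]$ with
\[
Z=|k|^{1/2}\sum_{j=0}^2\rc_j\bz_je^{|k|(-\omega t+n_j\xi-n_0\beta)} .
\]
Since $\mathbf V=0$ at $\xi=0$, we obtain, with $\nabla=(\pa_\xi,-ik)$,
\begin{equation}\label{green}
\begin{aligned}
\int_0^\infty\hat\cR\cdot Z|_{\xi=\ell}\,dt={}&\int_T^\infty\hat\cR\cdot Z|_{\xi=\ell}\,dt+\int\hat V\cdot Z|_{t=T}\,d\xi-\int\hat V\cdot Z|_{t=0}\,d\xi\\
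&-\int_0^T\hat\cF_{\rm b}\cdot Z|_{\xi=0}\,dt-\int_0^T\!\!\int\Big((\hat Q+\hat Q^{\rm loc})\cdot\nabla Z+\hat r^\sharp\cdot Z\Big)d\xi\,dt .
\end{aligned}
\end{equation}
The left side equals $-(1-\rho_+)\Delta_0(z+1)^{-1}(G-\cT_\beta G)$. After division,
\begin{equation}\label{FE}
G=\cT_\beta G+F+e^{-|k|zT}F_T\qquad\text{on }\D_{R'},
\end{equation}
where $F_T$ comes from the first two terms on the right of \eqref{green}, and $F$ from the others. Both are holomorphic up to the boundary. By \eqref{lop}, the factors $(z+1)\bz_j/\Delta_0$ are bounded independently of $R'$. We now estimate each term by \eqref{comp}.

\emph{Terms at $t=0$ and $t\ge T$.} Up to bounded factors, the $j$th part of the initial term is the transform of an $L^2$ function of $\xi$, evaluated at $n_0$, $-n_1$ or $-n_2$. For $j=0$ this function is $\hat V(0,\beta+3L-\cdot)$, and otherwise it is $\hat V(0,\cdot)$. The term at $t=T$ has the same form after $e^{-|k|zT}$ is factored out. The integral over $t>T$ gives the transform of $\hat\cR(T+\cdot)$ at $z_j$. So the initial term contributes $C\|\hat V(0)\|$ to $[F]_{\D_{R'}}$, and
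\begin{equation}\label{FT}
[F_T]_{\D_{R'}}\le C\big(\|\hat V(T)\|+\|\hat g\|\big),
\end{equation}
with $C$ independent of $R'$ and $L$.

\emph{The term $Q$.} For $j=0$, integrate in time along the lines $\xi-\ell(t)=\text{const}$. For $j=1,2$, integrate along the lines $\xi=\text{const}$. This gives $L^2$-valued transforms of $\hat Q$, evaluated at $z$ and $\omega$ respectively. In the remaining integral we use the Cauchy--Schwarz inequality. The derivative of $Z$ gives a factor $|k|$, and $|k|(|k||\re n_j|)^{-1/2}\le C_{R'}$ by \eqref{damp}. The contribution is at most $C_{R'}\|\hat Q\|_T$.

\emph{The terms $r^\sharp$ and $Q^{\rm loc}$.} Integrate along each line $\xi-\ell(t)=\text{const}$, from the point where it enters the region $t,\xi\ge0$. The exponential has modulus at most $2$ there, and we obtain a transform evaluated at $z_j$. Since $\int\varpi^{-2}d\xi\le C$, the contribution is at most
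\[
C_{R'}\big(\|\varpi\hat r^\sharp\|_T+|k|\|\varpi\hat Q^{\rm loc}\|_T\big).
\]

\emph{The boundary term.} This is a transform evaluated at $\omega$. Use \eqref{par} and \eqref{wall}, and integrate $\pa_tb_0$ by parts. The contribution is at most
\[
o_{k\to0}(1)\|\hat\cF_{\rm b}\|_T+C_{R'}\Big(|k|\|(\hat b_0,\hat b_1)\|_T+\|\hat b_2\|_T+|k|^{1/2}\big(|\hat b_0(0)|+|\hat b_0(T)|\big)\Big).
\]

By Plancherel's theorem, \eqref{Qest} and \eqref{wall}, we conclude that
\begin{equation}\label{Fest}
\Big(\int_{|k|\le k_0}[F]_{\D_{R'}}^2dk\Big)^{1/2}\le C_{R'}\big(L^{-1/2}+o_{k_0\to0}(1)\big)\cN+\negl ,
\end{equation}
where the limit $k_0\to0$ is taken with $R'$ and $L$ fixed.

\medskip
\noindent$\bullet$ \textbf{Step 5: Conclusion.}
Since $z_j-z=\sigma(n_0-n_j)$, we have $\cT_\beta(e^{-|k|zT}F_T)=e^{-|k|zT}\cT_{\ell(T)}F_T$. Iterating \eqref{FE} gives, on $\D_R$,
\[
G=\cT_\beta^NG+\sum_{i<N}\cT_\beta^iF+e^{-|k|zT}\sum_{i<N}\cT_{\ell(T)}^iF_T .
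\]
Apply Lemma \ref{Lcaus}, \eqref{iter} and \eqref{FT}. Then integrate in $k$ and use \eqref{Fest}. The part of $\nabla'X$ with $|k|\le k_0$ has norm at most
\[
C(\Theta^N+R^{-1})\cN+C_{R'}\big(L^{-1/2}+o_{k_0\to0}(1)\big)\cN+\negl .
\]
Given $\epsilon>0$, choose $N$ and $R$, then $L$, then $k_0$, so that the coefficient of $\cN$ is less than $\epsilon$. The frequencies $|k|\ge k_0$ are covered by Lemma \ref{Lmid}. This proves Lemma \ref{Llow}. \qed

\subsection{Proof of Lemma \ref{Lmain}}
By \eqref{loceq} and Lemmas \ref{Lmid} and \ref{Llow},
\begin{equation}\label{oneD}
W_t-\cL_0W=X_t\tU'+f
\end{equation}
in the coordinates $(t,y,x')$, where $f$ and $\pa_yf_0$ are locally negligible.

Let $g(y)$ equal $1$ for $|y|\le L$, vanish for $|y|\ge2L$, and be linear in between. Integrate \eqref{flux} against $g$, and add \eqref{RE} with the weight $(1-g)\mathbf 1_{y<0}$. On $-2L<y<-L$, the derivatives of the weights produce
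\[
L^{-1}(\cJ-\cQ)\le L^{-1}\big(-c|W|^2+C|\nabla W|^2\big)
\]
for large $L$, by \eqref{key} and $\cE_-\ge0$. On $L<y<2L$ they produce a term bounded by \eqref{up}. Using \eqref{Sest}, we obtain
\[
\int_0^T\!\!\int_{|y|\le L}\big(q_y^2+|\psi_y^\perp|^2+\tv'H^2\big)\le\frac CL\cN^2+\negl^2 .
\]
As $L$ is arbitrary, $q_y$, $\psi^\perp_y$ and $H$ are locally negligible.

Now compare $q$ and $\psi^\perp$ on $|y|\le L_0$ with their means over $L<y<2L$. The differences are negligible for each fixed $L$, and the means are bounded by \eqref{up}. So the norms of $q$ and $\psi^\perp$ on $|y|\le L_0$ are at most $C(L_0/L)^{1/2}\cN+\negl$. Hence they too are locally negligible.

The first component of \eqref{oneD} is $\phi_t+(\tr q)_y=X_t\tr'+f_0$. Integrating against $\varphi_0$ and using \eqref{shift} gives
\[
b_t+b=(1-J)b-|D'|X+\int\big(\varphi_0'\tr q+\varphi_0f_0\big)dy .
\]
Since $\|(1-J)b\|\le C\|\nabla'b\|$, the right side is negligible. Thus $b$ is negligible. Finally, by \eqref{prof},
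\[
H-Mq=-\nu M\tv'\,\pa_y(\tau/\tv'),\qquad b=\int\varphi_0\tr'\,(\tau/\tv')\,dy .
\]
So $\tau$ is locally negligible, and so is $\psi_1=q-M\tau$. \qed

\section{Higher order estimates and proof of Proposition \ref{P1}}\label{s:high}

In this section we use only that $W$ is locally negligible, and we show that $\cN$ is negligible. Products with $W^\flat$ are estimated by \eqref{back} and \eqref{prod}. Nonlinear terms are estimated by the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$.

\subsection{Lower order terms}
The function $(\tv')^{1/2}W$ is negligible, because its part in $|y|\ge L$ has norm at most $Ce^{-cL}\cN$. By \eqref{RE} with $g=1$, the quantities
\[
\sup_t\|W\|,\qquad \|\nabla\psi\|_T,\qquad \|W|_{x_1=0}\|_T
\]
are negligible. By \eqref{Xest} and interpolation, so are
\[
\|\pa X\|_T,\qquad \sup_t\|\pa X\|,\qquad \sup_t\|W\|_{H^1},\qquad \|\nabla^2\psi\|_T .
\]
Hence $\|\mathbf g\|_T$ and $\sup_t\|\mathbf g\|$ are negligible.

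Multiply the momentum equation in \eqref{pert} by $\psi_t$, and integrate the pressure term by parts:
\[
\int_0^T\!\!\int\rho|\psi_t|^2=\int_0^T\!\!\int\big((\A\psi+\mathbf g)\cdot\psi_t-\pi_t\dv\psi\big)-\Big[\int\nabla\pi\cdot\psi\Big]_0^T\le\cN\cdot\negl .
\]
Thus $\psi_t$ is negligible. The equations \eqref{pert} then show that $\nabla\pi$, $\nabla\phi$ and $\phi_t$ are negligible. By Hardy's inequality, so is $(\langle y\rangle^{-1}+\langle x_1\rangle^{-1})W$. It follows that $\|\mathbf g\|_{L^2H^1}$ is negligible.

\subsection{Time-derivative estimates}
The derivative $\mathbf g_t$ is the sum of two parts. The part $-(\rho\mathbf r)_t-\nu\bar\rho^{-1}\phi\,\pa_1^2\psi_t^\flat e_1$ has norm $o(1)\cN$ in $L^2H^{-1}$. The remaining terms have norm at most $C\cN$ in $L^2L^2$. Also, by \eqref{pert}, $\sup_t\|\phi_t\|\le C\cN$ and $\|\psi_t(0)\|$ is negligible.

Differentiate the momentum equation in time and multiply by $\psi_t$, which vanishes on the boundary. Since $\bar\rho_t$ is bounded and $\int|\phi_t||\psi_t|^2\le C\cN\|\psi_t\|_{H^1}^2$, we get
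\[
\sup_t\|\psi_t\|^2+\|\nabla\psi_t\|_T^2\le C\|\psi_t(0)\|^2+C\cN\big(\|\psi_t\|_T+\|\pi_t\|_T\big)+o(1)\cN^2 .
\]
Therefore
\begin{equation}\label{Gneg}
\A\psi-\nabla\pi=\rho\psi_t-\mathbf g\quad\text{ has negligible norm in }L^\infty L^2\cap L^2H^1 .
\end{equation}

\subsection{$H^2$ estimate of the density}
The pressure perturbation satisfies
\[
\pi_t+\bu\cdot\nabla\pi+\gamma p(\rho)\dv\psi=-\psi\cdot\nabla p(\bar\rho)-\gamma\pi\dv\bar\bu-p'(\bar\rho)R_0 .
\]
Apply a second order spatial derivative $\pa^2$, and write $\tilde p=p(\tr)$. By Lemma \ref{Llame}, \eqref{Gneg} and the preceding estimates,
\[
(\pa_t+\bu\cdot\nabla)\pa^2\pi+\frac{\gamma\tilde p}\nu\Big(\pa^2\pi-\frac\mu{\nu+\mu}\pa^2P\pi\Big)=O(\tv')|\nabla^2\pi|+f,
\]
where $f$ is negligible. Multiply by $A(y)\pa^2\pi$ and integrate. The boundary term has a good sign because $u_-<0$, and
\[
\pa_tA+\dv(A\bu)\le-(cK-C)\tv'A+C(|\nabla\psi|+\fd)A .
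\]
The last term contributes $o(1)\cN^2$.

Consider the term containing $P$. Its part in $x_1>1$ is negligible by \eqref{Pest}. For large $K$, we have $A\tilde p\ge p_-$ everywhere, and $A\tilde p=p_-+o(1)$ in $x_1\le1$. If $\pa^2$ is tangential, then $\|\pa^2P\pi\|\le\|\pa^2\pi\|$. Since $\mu/(\nu+\mu)<1/2$, half of the damping absorbs this term. For the other derivatives, \eqref{Pest} bounds it by $C\|\nabla'^2\pi\|\|\pa^2\pi\|$, with $C$ independent of $K$.

Add the tangential estimates to a small fixed multiple of the others. Then take $K$ large to absorb the terms $O(\tv')A|\nabla^2\pi|^2$. We find that $\sup_t\|\nabla^2\pi\|$ and $\|\nabla^2\pi\|_T$ are negligible. The same follows for $\nabla^2\phi$.

\subsection{$H^2$ estimate of the velocity}
By \eqref{ell} and \eqref{Gneg}, $\sup_t\|\nabla^2\psi\|$ and $\|\nabla^3\psi\|_T$ are negligible. By the mass equation, so is $\nabla\phi_t$. Thus $\cN$ is negligible. Taking $\epsilon=1/2$ in the definition proves Proposition \ref{P1}. \qed

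\section{Proof of Proposition \ref{P2}}

Let $\Sigma$ be compact. The solution is global by Proposition \ref{P1}, and $\dot s=\sigma+o(1)$. Let $\cN_\theta^2$ be the left side of the asserted estimate, restricted to $[0,T]$.

\medskip
\noindent$\bullet$ \textbf{Time weights.}
Proposition \ref{P1} can be restarted at any time $t_1$, with $\beta$ replaced by $s(t_1)$. This gives
\[
E(T)+\int_{t_1}^T\cD\,dt\le C\big(E(t_1)+e^{-cs(t_1)}\big).
\]
Integrate this against $d(s(t_1)^{1+\theta})$, and add $\beta^{1+\theta}$ times the case $t_1=0$. Since $E\le\|W\|^2+C\cD$, we obtain
\begin{equation}\label{tw}
\cN_\theta^2\le C\cI_1^2+C\beta^{-1}\cN_\theta^2+C\int_0^Ts^\theta\|W\|^2dt .
\end{equation}

\noindent$\bullet$ \textbf{Space-time estimate of $W$.}
The mean $W^0$ of $W$ over $\Sigma$ satisfies \eqref{oneD} for $y>-s$. Every nonlinear term contains a derivative of $W$ or of the profile. Hence
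\[
\|f\|+\|\pa_yf_0\|\le CE^{1/2}\cD^{1/2}+Ce^{-cs}.
\]
By Poincar\'e's inequality, $\|W-W^0\|^2\le C\cD$.

Integrate \eqref{flux} for $W^0$ against $g_1$, and add \eqref{RE} with the weight $g_2$, where
\[
g_1=s^\theta\min(x_1,s),\qquad g_2=\begin{cases}s^\theta|y|,&y<0,\\ K_2\,y\,x_1^\theta,&y>0.\end{cases}
\]
To justify this, use $\min(g_2,Y)$ and let $Y\to\infty$. Since $g_1=0$ at $x_1=0$, \eqref{flux} produces no boundary term.

Up to terms with integral $O(s^\theta\cD)$, the derivatives of the weights contribute at most
\begin{align*}
&s^\theta\Big((\sigma\cE_-+\cJ_--\cQ_-)(W)+C(\theta+\epsilon+o(1))|W|^2\Big)&&\text{for }y<0,\\
&K_2x_1^\theta\Big(\cQ_+(W)+C(\theta+\epsilon+o(1))|W|^2+C_\epsilon|\nabla\psi|^2\Big)+Cs^\theta|W|^2&&\text{for }y>0 .
\end{align*}
Here $\epsilon>0$ comes from Young's inequality. The gradient term is absorbed by $\mu g_2|\nabla\psi|^2$ for large $y$, and contributes $O(s^\theta\cD)$ for bounded $y$. By \eqref{Sest}, $\int g_2|\mathcal S|\le Cs^\theta\cD+Ce^{-cs}$.

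Choose $\theta$ and $\epsilon$ small and $K_2$ large. By \eqref{key} and the negativity of $\cQ_+$,
\[
\frac d{dt}\int_\Omega\big(g_1\cE(W^0)+g_2\eta\big)+cs^\theta\|W\|^2\le Cs^\theta\cD+Cs^{1+\theta}E\cD^{1/2}+Ce^{-cs}.
\]
The cubic term equals $C(sE)^{1/2}(s^\theta E)^{1/2}(s^{1+\theta}\cD)^{1/2}$. With \eqref{tw}, we get
\[
\cN_\theta^2\le C\cI_1^2+C\beta^{-1}\cN_\theta^2+C\cN_\theta^3 .
\]
Continuity in $T$ gives $\cN_\theta\le C\cI_1$.

\medskip
\noindent$\bullet$ \textbf{The planar solution.}
If $W(0)=0$, uniqueness and symmetry show that $U=(\rho,ue_1)(t,x_1)$. The effective velocity $h=u-\nu\pa_1(1/\rho)$ satisfies
\[
h_t+u\pa_1h+\nu^{-1}\gamma p(\rho)(h-u)=0 .
\]
The same expression $\bar h$, formed from $\bar U$, solves this equation with coefficients $\bar U$, up to a smooth error $O(\tv'|X_t|+e^{-cs}\mathbf 1_{x_1\le1})$. So $h-\bar h$, which vanishes initially, stays in $H^2$. The function $\omega=\pa_1^2(h-\bar h)$ satisfies
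\[
\omega_t+u\pa_1\omega+\big(\nu^{-1}\gamma p(\rho)+2\pa_1u\big)\omega=f,\qquad \|f\|\le C\cD^{1/2}+Ce^{-cs}.
\]
Multiply by $s^{1+\theta}A\omega$ with $K$ large. Since $|\pa_1u|\le C\tv'+o(1)$, we get $\int_0^\infty s^{1+\theta}\|\omega\|^2dt\le C\cI_1^2$. Finally, $\|\pa_1^3\phi\|\le C(\|\omega\|+\cD^{1/2})$. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\subsection{Proof of Theorem \ref{T2}}
Assertion (2) follows from Lemma \ref{Lres}(1). For (1), put $\delta=v_+-1$ and rescale lengths so that $\nu=1$.

It suffices to exclude eigenvalues $z\in i\R$ for all $k\ne0$. Indeed, by Lemma \ref{Lres}(2) and (3), the Riesz projection for the spectrum in $\re z>0$ is then well defined and continuous in $k\ne0$. It vanishes for $|k|\ge k_1$, and hence for all $k\ne0$.

So let $\cL_kV=zV$ with $z\in i\R$, $k\ne0$ and $\|V\|=1$. By Lemma \ref{Lres}(1) and (2), the quantities $|z|$, $|k|$ and $\|V\|_{H^2}$ are bounded uniformly in $\delta$. As $\delta\to0$, the coefficients of $\cL_k$ converge uniformly to constants. The limiting symbol has no imaginary eigenvalue at nonzero real frequencies, and it vanishes at frequency zero. By Plancherel's theorem and the $H^2$ bound, $|z|+|k|$ must tend to zero with $\delta$. It remains to exclude small $(z,k)$.

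Rotate $k$ to $(k,0)$ with $k>0$. Then $\psi_3$ decouples, and vanishes by its energy identity. Reverse the signs of $y$ and $\psi_1$, and divide velocities by $M$, keeping the names of the rescaled quantities. The profile velocity $w$ then equals the specific volume, and $b=w'/w$ satisfies
\[
b<0,\qquad |b|\le C\delta^2,\qquad |w-1|+|a-1|\le C\delta,\qquad c|b|\le a'\le C|b| .
\]
Put
\[
\Lambda=z/w,\quad q=\psi_1-\tau,\quad B=ik\psi_2,\quad k^2\omega=B'+k^2\psi_1,\quad G=-a\tau-\nu(\psi_1'+B).
\]
The eigenvalue equations are
\[
\Lambda\tau+\tau'+bq=\psi_1'+B,\qquad \Lambda\psi_1+\psi_1'+bq+G'=-\mu k^2\omega,\qquad \Lambda B+B'-k^2G=\mu k^2\omega' .
\]
Let $Y=G+\tau$, $S=B-\Lambda q-\mu k^2\omega$ and $N=(k^2-\Lambda^2)^{1/2}>0$. Using $\Lambda'=-b\Lambda$, substitution gives
\begin{gather}
Y'=S-2\Lambda\tau-2bq,\quad S'=k^2Y-(k^2+\Lambda^2)\tau,\quad \nu(\tau'+\Lambda\tau+bq)=(1-a)\tau-Y,\label{w1}\\
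N^2q=\Lambda S-k^2Y+k^2(\omega+\mu\Lambda\omega-\mu\omega'),\label{w2}\\
z\omega+(w\omega)'-\mu(w\omega')'+\mu k^2w\omega=w'Y .\label{w3}
\end{gather}
Define
\[
\varphi=\frac{\Lambda Y-S}{N^2},\qquad \chi=-\frac{Y+2\Lambda\varphi}N,\qquad \varphi_1=\tau+\Lambda\varphi+N\chi,\qquad \mathcal G=\int|b|\big(|\varphi|^2+|\chi|^2\big).
\]
Then $|Y|/N+|S|/N^2\le C(|\varphi|+|\chi|)$. Multiplying \eqref{w3} by $w^2\bar\omega$ gives
\[
\int\big(|b||\omega|^2+|\omega'|^2\big)\le C\int|b||Y|^2 .
\]
Since $N$ varies only by a factor $1+O(\delta)$, \eqref{w2} yields $\int|b||q/N|^2\le C\mathcal G$. Thus \eqref{w1} becomes
\begin{gather*}
\varphi'=\varphi_1+f_1,\qquad \chi'=N\varphi-\Lambda\chi+f_2,\\
\nu(\varphi_1'-k^2\varphi)=(1-a)\varphi_1+(1+a)\Lambda\varphi+aN\chi+Nf_3,
\end{gather*}
where $|f|\le C|b|(|\varphi|+|\chi|+|q|/N)$. In particular, $\int|f|^2/|b|\le C\mathcal G$.

Let $\mathsf Q=\nu\re(\varphi_1\bar\varphi)-\frac{1-a}2|\varphi|^2-\frac a2|\chi|^2$. Since $\Lambda$ is imaginary,
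\[
\mathsf Q'=\nu|\varphi_1|^2+\nu k^2|\varphi|^2+\frac{a'}2\big(|\varphi|^2-|\chi|^2\big)+O(|f|)\big(|\varphi_1|+(\delta+N)|\varphi|+|\chi|\big).
\]
We now use $\int(w^K\mathsf Q)'=0$ with $K=\delta^{-1/2}$. This weight is bounded, and $K\delta+K^2|b|$ is small. Hence
\[
\int\big(|\varphi_1|^2+|b||\varphi|^2+K|b||\chi|^2\big)\le C\int|f|\big(|\varphi_1|+(\delta+N)|\varphi|+|\chi|\big).
\]
The right side is at most $C(\delta+\sup N+K^{-1/2})$ times the left side. For small $\delta$, it follows that $\varphi=\varphi_1=\chi=0$. Then $\tau,Y,S,\omega,q,B$ vanish, so $V=0$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{T3}}
The planar solution and Lemma \ref{Lresid} do not depend on \eqref{S}. Fix $T$. By \eqref{RE} with $g=1$, \eqref{Sest} and Gronwall's inequality,
\[
\sup_{[0,T]}\|W\|\le C_T\big(\cI+o(1)\cN\big).
\]
So $W$ is locally negligible, with constants depending on $T$. Section \ref{s:high} and continuation give $\cN\le C_T\cI$ for small $\cI$.

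Let $V^0\in C_c^\infty(\R\times\Sigma)$. Take $\beta=1/\varepsilon$ and $U_0=U^\beta+\varepsilon V^0(x_1-\beta,x')$. By \eqref{loceq}, as $\varepsilon\to0$, the function $(W-X\tU')/\varepsilon$ converges weakly on bounded slabs to a solution of $V_t=\cL V$ in $L^\infty(0,T;H^2)$ with initial value $V^0$. By the linear energy estimate, this solution is $e^{t\cL}V^0$. On each slab,
\[
\nabla'U=\nabla'(W-X\tU')+O(|\nabla'X||\nabla W|).
\]
Thus \eqref{stab} implies
\begin{equation}\label{lin}
\int_0^T\|\nabla'e^{t\cL}V^0\|^2dt\le C\|V^0\|_{H^2}^2 ,
\end{equation}
with $C$ independent of $T$. By density, this holds for all complex $V^0\in H^2(\R\times\Sigma)$.

Suppose that $\cL_kV_*=zV_*$ with $k\in\Sigma^*\setminus\{0\}$ and $\re z\ge0$. By Duhamel's formula, $e^{t\cL_{k'}}V_*\to e^{zt}V_*$ in $L^2$ as $k'\to k$, uniformly on $[0,T]$. In \eqref{lin}, take $\hat V^0$ to be $V_*$ times a unit vector of $L^2(\Sigma^*)$ concentrating at $k$. In the limit,
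\[
|k|^2T\|V_*\|^2\le C\|V_*\|_{H^2}^2 .
\]
Since $T$ is arbitrary, $V_*=0$. This is \eqref{S}. \qed

\end{document}
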